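\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FL}{\mathcal{F}L^1}
\newcommand{\dt}{\partial_t}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
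\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\baselineskip=14pt

\title[Smooth approximations of the Wick ordered cubic NLW]
{A short proof of uniqueness and non-uniqueness for the two-dimensional Wick ordered cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit the Wick ordered cubic nonlinear wave equation (NLW) on $\T^2$, started from the Gaussian free field. Oh, Okamoto, and Tzvetkov (2024) proved that (i)~the solutions with mollified data converge to a limit which does not depend on the mollifier, while (ii)~some other smooth approximation of the same data produces solutions which diverge almost surely. We give short proofs of both theorems. For (i), we combine one moment estimate, an elementary product estimate, and Gronwall's inequality. For (ii), we add an explicit traveling wave to the mollified data and integrate a differential inequality for the spatial mean. This argument needs no power series, no estimate on Wick powers, and no solution theory for the rough equation. It also gives norm inflation at general initial data for the deterministic cubic NLW in all negative Sobolev spaces.
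\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Wick ordered cubic NLW}
We consider the Wick ordered cubic nonlinear wave equation (NLW) for a real-valued unknown:
\begin{align}
\begin{cases}
\dt^2u+(1-\Delta)u+\wick{u^3}=0\\
(u,\dt u)|_{t=0}=(u_0^\omega,u_1^\omega),
\end{cases}
\qquad (x,t)\in\T^2\times\R.
\label{WNLW}
\end{align}
Here $\T^d=(\R/2\pi\Z)^d$ carries the normalized Lebesgue measure. The data are the massive Gaussian free field and an independent white noise:
\begin{align}
(u_0^\omega,u_1^\omega)=\bigg(\sum_{n\in\Z^2}\frac{g_{0,n}(\omega)}{\jb n}e^{in\cdot x},\ \sum_{n\in\Z^2}g_{1,n}(\omega)e^{in\cdot x}\bigg),
\label{data}
\end{align}
where $\jb n=(1+|n|^2)^{1/2}$ and the $g_{j,n}$ are standard complex Gaussians on a probability space $(\Omega,P)$, independent apart from the relation $g_{j,-n}=\overline{g_{j,n}}$. Let $\HH^s=H^s\times H^{s-1}$, with its Hilbert norm. Taking second moments shows that the event
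\begin{align}
\Sigma=\big\{\omega\in\Omega:(u_0^\omega,u_1^\omega)\in\HH^s(\T^2)\text{ for all }s<0\big\}
\label{Sigma}
\end{align}
has probability one.

We recall the meaning of \eqref{WNLW}. Set
\[
S(t)(\phi_0,\phi_1)=\cos(t\jb\nabla)\phi_0+\frac{\sin(t\jb\nabla)}{\jb\nabla}\phi_1,
\qquad z(t)=S(t)(u_0^\omega,u_1^\omega).
\]
By a \emph{symbol} we mean a rapidly decreasing function $a:\Z^2\to\mathbb C$ with $a(-n)=\overline{a(n)}$. Let $z_a$ be the image of $z$ under the Fourier multiplier $a$. Since $z(t)$ has the same law as $u_0^\omega$, any two symbols satisfy
\begin{align}
\E\big[z_a(x,t)z_b(y,t)\big]=\sum_{n\in\Z^2}\frac{a(n)\overline{b(n)}}{\jb n^2}e^{in\cdot(x-y)}.
\label{cov}
\end{align}
In particular, $z_a(x,t)$ has the constant variance $\sigma_a=\sum_n|a(n)|^2\jb n^{-2}$. Its Wick powers are $\wick{z_a^\ell}=H_\ell(z_a;\sigma_a)$, $\ell=1,2,3$, where
\[
H_1(x;\sigma)=x,\qquad H_2(x;\sigma)=x^2-\sigma,\qquad H_3(x;\sigma)=x^3-3\sigma x.
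\]
The Wick power $\wick{z^\ell}$ is defined as the limit of $\wick{z_b^\ell}$ along the sharp cutoffs $b=\mathbf 1_{|n|\le M}$, $M\to\infty$. (The existence of this limit is reproved in Subsection~\ref{SUBSEC:Wick}.) A solution of \eqref{WNLW} is then $u=z+v$, where $v$ solves, in the Duhamel sense,
\begin{align}
\begin{cases}
\dt^2v+(1-\Delta)v+v^3+3zv^2+3\wick{z^2}v+\wick{z^3}=0\\
(v,\dt v)|_{t=0}=(0,0).
\end{cases}
\label{veq}
\end{align}

\begin{oldtheorem}[Oh and Thomann \cite{OTh}]\label{THM:A}
Almost surely, \eqref{veq} has a global solution with $(v,\dt v)\in C(\R;\HH^{1-\eps}(\T^2))$ for every $\eps>0$.
\end{oldtheorem}

This is \cite[Theorems 1.2 and 1.5]{OTh}, in the form recorded in \cite[Section 1.3]{OOT}. As in \cite{OOT}, it supplies the solution $u=z+v$ that is to be approximated.

\subsection{The renormalized equation with smooth data}
Fix a real-valued kernel $\rho\in C_c^\infty(\R^2)$ with $\int\rho\,dx=1$, and let $\rho_\dl=\dl^{-2}\rho(\cdot/\dl)$ for $0<\dl\le1$. Convolution with $\rho_\dl$ has the symbol $a_\dl(n)=\ft\rho(\dl n)$, where $\ft\rho(\xi)=\int_{\R^2}\rho(x)e^{-ix\cdot\xi}dx$. We abbreviate $z_\dl=z_{a_\dl}$ and $\sigma_\dl=\sigma_{a_\dl}$.

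All our smooth random data have the form
\begin{align}
\vec\varphi=\rho_\dl*(u_0^\omega,u_1^\omega)+(r_0,r_1),\qquad r_0,r_1\in C^\infty(\T^2)\text{ deterministic}.
\label{smoothdata}
\end{align}
They belong to the class treated in \cite[Definition 1.3 and Proposition 1.4]{OOT}, where the nonlinearity is renormalized with the variance of $S(t)\vec\varphi$. For \eqref{smoothdata} this variance is $\sigma_\dl$, so the renormalized equation is
\begin{align}
\begin{cases}
\dt^2v+(1-\Delta)v+H_3\big(S(t)\vec\varphi+v;\sigma_\dl\big)=0\\
(v,\dt v)|_{t=0}=(0,0).
\end{cases}
\label{smoothv}
\end{align}
Equivalently, $u=S(t)\vec\varphi+v$ has initial data $\vec\varphi$ and solves
\begin{align}
\dt^2u-\Delta u+mu+u^3=0
\label{NLW}
\end{align}
with $m=1-3\sigma_\dl$. For every $m\in\R$, it is classical that \eqref{NLW} is globally well-posed in $\HH^1(\T^2)$ and propagates smoothness. Indeed, the local theory follows from $H^1\subset L^6$, and the conserved energy controls the $\HH^1$-norm because $\frac m2u^2+\frac14u^4\ge\frac12u^2-C_m$. Thus \eqref{smoothv} has a unique global solution, which is smooth.

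\subsection{Convergent and divergent approximations}
We prove the two main theorems of Oh, Okamoto, and Tzvetkov \cite[Theorems 1.6 and 1.7]{OOT}. See \cite{Tz} for earlier analogues on $\T^3$, where no renormalization is needed.

\begin{theorem}\label{THM:uniq}
Let $v_\dl$ solve \eqref{smoothv} with $\vec\varphi=\rho_\dl*(u_0^\omega,u_1^\omega)$, and set $u_\dl=z_\dl+v_\dl$. Let $u=z+v$ be given by Theorem~\ref{THM:A}. Then, for all $T>0$ and $s<0$,
\[
(u_\dl,\dt u_\dl)\longrightarrow(u,\dt u)\quad\text{in probability in }C([-T,T];\HH^s(\T^2))
\]
as $\dl\to0$. In particular, the limit does not depend on $\rho$.
\end{theorem}

The second theorem of \cite{OOT} asserts that a divergent smooth approximation exists. We state it with an explicit one. For $R\ge1$ and $N\in\N$, define the traveling wave
\begin{align}
F_{R,N}(x,t)=R\big[\cos\big(N(x_1-t)\big)+\cos\big(2N(x_1-t)\big)\big].
\label{F}
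\end{align}

\begin{theorem}\label{THM:div}
For $0<\eps\le1$, let $R=\eps^{-4}$, $N=\lceil e^{1/\eps}\rceil$, and
\[
\vec\varphi_\eps=\rho_\eps*(u_0^\omega,u_1^\omega)+(F_{R,N},\dt F_{R,N})|_{t=0}.
\]
Let $\wt v_\eps$ solve \eqref{smoothv} with $\dl=\eps$ and $\vec\varphi=\vec\varphi_\eps$, and set $\wt u_\eps=S(t)\vec\varphi_\eps+\wt v_\eps$. Then, for every $\omega$ in the almost sure event $\Sigma$ of \eqref{Sigma}, every $s<0$, and every $T>0$,
\[
\lim_{\eps\to0}\|\vec\varphi_\eps-(u_0^\omega,u_1^\omega)\|_{\HH^s}=0,
\]
whereas
\[
\lim_{\eps\to0}\|\wt v_\eps\|_{L^\infty([-T,T];H^s)}=\lim_{\eps\to0}\|\wt u_\eps\|_{L^\infty([-T,T];H^s)}=\infty.
\]
\end{theorem}

The main simplification concerns Theorem~\ref{THM:div}. In \cite{OOT}, the mollification is removed first, by means of the convergence theorem and the Cameron--Martin theorem. Norm inflation must then be proved in the presence of the rough Wick powers. This takes a power series indexed by trees, a local theory in a Fourier--Lebesgue space chosen to give a long enough lifespan, and an approximation lemma.

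We keep the mollification and work only with the smooth equation \eqref{NLW}. The function $F=F_{R,N}$ solves the free wave equation and has mean zero, while $F^3$ has mean $\frac34R^3$ at all times. As long as $u$ stays close to $F$, the mean of $u$ therefore has acceleration of order $-R^3$. This lasts for a time of order $R^{-1}$, so the mean reaches size $R$ (Proposition~\ref{PROP:mean}). None of these estimates depends on $N$. We may thus first take $R$ so large that the mollified field and its renormalization constant are negligible, and then take $N$ so large that $F$ is small in negative Sobolev norms.

Our proof of Theorem~\ref{THM:uniq} has the same two steps as that of \cite{OOT}: the Wick powers converge, and $v$ depends continuously on them. We measure the Wick powers in a single space $L^1_tY$. Their convergence then follows from a fixed-time estimate and dominated convergence, with no time increments or Kolmogorov-type argument. The product estimate for $Y$ needs only the inequalities of H\"older and Sobolev, in place of fractional Leibniz rules. Finally, one application of Gronwall's inequality replaces the iteration of the local theory and the accompanying tail bounds.

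\subsection{Norm inflation for the deterministic equation}
The following result is not used for Theorems \ref{THM:uniq} and \ref{THM:div}, but it follows from the same inequality for the mean.

\begin{theorem}\label{THM:NI}
Let $\M=\T^d$ or $\R^d$ with $d\ge1$, and let $m\in\R$, $s<0$, and $(u_0,u_1)\in\HH^s(\M)$. For every $\eps>0$, there are $\tau\in(0,\eps)$ and a smooth solution $u$ of \eqref{NLW} on $\M\times[0,\tau]$ such that
\[
\|(u,\dt u)|_{t=0}-(u_0,u_1)\|_{\HH^s}<\eps\qquad\text{and}\qquad\|u(\tau)\|_{H^s}>\eps^{-1}.
\]
\end{theorem}

Norm inflation for NLW goes back to Christ, Colliander, and Tao \cite{CCT}. Theorem~\ref{THM:NI} contains \cite[Theorem 1.11]{OOT}, which assumes $m\ge0$, and $s\le-\frac12$ if $d=1$. The full range $s<0$ is due to Forlano and Okamoto \cite{FO}, who treat $m=0,1$ and general powers. Their proof uses the tree expansion and separates the resonant and non-resonant parts of the second Picard iterate.

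\subsection{Related work and comments}
We indicate where the ingredients come from.

\smallskip\noindent
(i) Proving ill-posedness through a transfer from high to low frequencies is the method of \cite{BT,IO,Kishimoto,Oh}. The frequencies $N$ and $2N$ are those of \cite{OOT,FO}, and the use of resonances over times longer than $N^{-1}$ is already in \cite{FO}. The profile $\cos Nx_1+\cos2Nx_1$ was used by Chevyrev, Oh, and Wang \cite{COW}, together with a power series, to excite the zero mode of the cubic heat equation. See also Carles and Kappeler \cite{CK} for the Schr\"odinger equation. Shen and Wang \cite{SW} use null directions and short-time Wiener algebra bounds for the hyperbolic Schr\"odinger equation. Our contribution is to send the profile in one direction, which makes the force on the mean constant in time, and to apply the resulting inequality directly to the mollified equation.

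\smallskip\noindent
(ii) The decomposition $u=z+v$ is due to McKean \cite{McK}, Bourgain \cite{BO96}, and Da Prato and Debussche \cite{DPD}. Bounding Wick powers by second moments and hypercontractivity is standard; see \cite{Simon,OTh}. Gubinelli, Koch, Oh, and Tolomeo \cite{GKOT} observed that Sobolev's inequality can replace the Strichartz estimates in the equation for $v$. Lemma~\ref{LEM:prod} is a case of the usual product rule in Besov spaces, which we prove directly.

\smallskip\noindent
(iii) Heydecker \cite{Hey} recently gave a short proof that the solution map of \eqref{WNLW} is discontinuous, using high-frequency perturbations that shift the mass. As noted there, that conclusion is weaker than blow-up of the norm.

\smallskip

Section~\ref{SEC:2} contains the product and moment estimates. We prove Theorem~\ref{THM:uniq} in Section~\ref{SEC:3}, and Theorems \ref{THM:div} and \ref{THM:NI} in Section~\ref{SEC:4}. The last section uses neither Theorem~\ref{THM:A} nor Sections \ref{SEC:2} and \ref{SEC:3}.

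\section{Deterministic and stochastic estimates}\label{SEC:2}

\subsection{A product estimate}
For $j\ge0$, let $\PP_j$ be the sharp Fourier projection onto $\{2^j\le\jb n<2^{j+1}\}$. Let $Y$ be the separable Banach space of distributions on $\T^2$ with the norm
\[
\|f\|_Y=\sum_{j\ge0}2^{-j/6}\|\PP_jf\|_{L^6}.
\]
Note that $Y\subset H^{-1/6}$. We use the Sobolev embeddings $H^{1/2}(\T^2)\subset L^4$ and $H^{1/3}(\T^2)\subset L^3$.

\begin{lemma}\label{LEM:prod}
For $f\in Y$ and $v_1,v_2,v_3\in H^{1/2}(\T^2)$, we have
\begin{align}
\|v_1v_2v_3\|_{H^{-1/2}}&\les\|v_1\|_{H^{1/2}}\|v_2\|_{H^{1/2}}\|v_3\|_{H^{1/2}},\label{prod1}\\
\|fv_1v_2\|_{H^{-1/2}}&\les\|f\|_Y\|v_1\|_{H^{1/2}}\|v_2\|_{H^{1/2}},\label{prod2}
\end{align}
where $fv_1v_2=\sum_j(\PP_jf)v_1v_2$ and the series converges absolutely in $H^{-1/2}$.
\end{lemma}

\begin{proof}
The bound \eqref{prod1} follows from $H^{1/2}\subset L^4$ and duality. For \eqref{prod2}, it suffices by duality to prove
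\begin{align}
\bigg|\int_{\T^2}(\PP_jf)v_1v_2v_3\,dx\bigg|\les2^{-j/6}\|\PP_jf\|_{L^6}\prod_{i=1}^3\|v_i\|_{H^{1/2}}.
\label{prod3}
\end{align}
Split $v_i=v_i^{\rm lo}+v_i^{\rm hi}$, where $v_i^{\rm lo}$ contains the frequencies $\jb n<2^j/3$. Neither piece has a larger $H^{1/2}$-norm than $v_i$. The product $v_1^{\rm lo}v_2^{\rm lo}v_3^{\rm lo}$ has frequencies $\jb n<2^j$ and contributes nothing. Each of the other seven products contains a factor $v_i^{\rm hi}$, which satisfies
\[
\|v_i^{\rm hi}\|_{L^3}\les\|v_i^{\rm hi}\|_{H^{1/3}}\les2^{-j/6}\|v_i\|_{H^{1/2}}.
\]
Place the remaining two factors in $L^4$. H\"older's inequality with $\frac16+\frac13+\frac14+\frac14=1$ then gives \eqref{prod3}.
\end{proof}

Taking $v_2=1$, or $v_1=v_2=1$, we also obtain bounds on $fv_1$ and $f$. For $v$ as in Theorem~\ref{THM:A}, these products have their usual meaning. Indeed, $v\psi$ and $v^2\psi$ lie in $H^{1/6}$ for every test function $\psi$, and $\sum_j\PP_jf$ converges to $f$ in $H^{-1/6}$.

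\subsection{A moment estimate}
We need two textbook facts. First, if $X,X'$ are centered, real, and jointly Gaussian with variances $\sigma,\sigma'$, then
\begin{align}
\E\big[H_\ell(X;\sigma)H_\ell(X';\sigma')\big]=\ell!\,\big(\E[XX']\big)^\ell;
\label{herm}
\end{align}
see \cite[Lemma 1.1.1]{Nu}. Second, if $X$ is an $L^2(\Omega)$-limit of polynomials of degree at most $\ell$ in a Gaussian family, then Nelson's hypercontractive estimate \cite[Theorem I.22]{Simon} gives
\begin{align}
\|X\|_{L^p(\Omega)}\le(p-1)^{\ell/2}\|X\|_{L^2(\Omega)},\qquad2\le p<\infty.
\label{hyp}
\end{align}

For $\ell\in\{1,2,3\}$ and $\mathbf n=(n_1,\dots,n_\ell)\in(\Z^2)^\ell$, set
\[
a^{\otimes\ell}(\mathbf n)=\prod_{i=1}^\ell a(n_i),
\qquad
\nu_\ell(\mathbf n)=\jb{n_1+\dots+n_\ell}^{-1/6}\prod_{i=1}^\ell\jb{n_i}^{-2}.
\]
The weights $\nu_\ell$ define a \emph{finite} measure on $(\Z^2)^\ell$. To see this, note that $\jb n^{-2}$ is $q$-summable on $\Z^2$ for every $q>1$. By Young's inequality, so is its $\ell$-fold convolution. Since $\jb n^{-1/6}$ is $13$-summable, H\"older's inequality gives the claim.

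\begin{lemma}\label{LEM:mom}
Let $\ell\in\{1,2,3\}$ and $6\le p<\infty$. For all symbols $a,b$ and all $t\in\R$,
\[
\big\|\wick{z_a^\ell}(t)-\wick{z_b^\ell}(t)\big\|_{L^p(\Omega;Y)}\le C_p\|a^{\otimes\ell}-b^{\otimes\ell}\|_{L^2(\nu_\ell)}.
\]
\end{lemma}

\begin{proof}
Let $D=\wick{z_a^\ell}(t)-\wick{z_b^\ell}(t)$. Applying \eqref{herm} and \eqref{cov} to the four terms of $D(x)D(y)$ gives
\[
\E[D(x)D(y)]=\ell!\sum_{\mathbf n}\frac{|a^{\otimes\ell}(\mathbf n)-b^{\otimes\ell}(\mathbf n)|^2}{\jb{n_1}^2\cdots\jb{n_\ell}^2}\,e^{i(n_1+\dots+n_\ell)\cdot(x-y)}.
\]
Hence $d_j^2:=\E|\PP_jD(x)|^2$ does not depend on $x$, and
\[
d_j^2=\ell!\sum_{2^j\le\jb{n_1+\dots+n_\ell}<2^{j+1}}\frac{|a^{\otimes\ell}(\mathbf n)-b^{\otimes\ell}(\mathbf n)|^2}{\jb{n_1}^2\cdots\jb{n_\ell}^2}.
\]
By \eqref{hyp} and the Cauchy--Schwarz inequality,
\begin{align*}
\|D\|_{L^p(\Omega;Y)}&\le\sum_j2^{-j/6}\|\PP_jD\|_{L^p(\Omega\times\T^2)}\les_p\sum_j2^{-j/6}d_j\\
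&\les\Big(\sum_j2^{-j/6}d_j^2\Big)^{1/2}\les\|a^{\otimes\ell}-b^{\otimes\ell}\|_{L^2(\nu_\ell)}.\qedhere
\end{align*}
\end{proof}

\section{Convergence for mollified data}\label{SEC:3}

Throughout this section, $T>0$ is fixed.

\subsection{The limit of the Wick powers}\label{SUBSEC:Wick}
The symbols $b_M=\mathbf 1_{|n|\le M}$ and $a_\dl=\ft\rho(\dl\,\cdot)$ are uniformly bounded, and they tend to $1$ pointwise as $M\to\infty$ and $\dl\to0$. Since $\nu_\ell$ is finite, dominated convergence shows that $b_M^{\otimes\ell}$ and $a_\dl^{\otimes\ell}$ both tend to $1$ in $L^2(\nu_\ell)$.

By Lemma~\ref{LEM:mom} with $p=6$, the sequence $\wick{z_{b_M}^\ell}$ is therefore Cauchy in $L^1(\Omega\times[-T,T];Y)$. Its limit is $\wick{z^\ell}$ by definition. The same lemma, applied to $a_\dl$ and $b_M$, shows that $\wick{z_\dl^\ell}$ has the same limit. Write
\[
f=(z,\wick{z^2},\wick{z^3}),\qquad f_\dl=(z_\dl,\wick{z_\dl^2},\wick{z_\dl^3}),
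\]
and let the $Y$-norm of a triple be the sum of the norms of its components. We have proved that $f\in L^1([-T,T];Y^3)$ almost surely, and that
\begin{align}
\eta_\dl:=\int_{-T}^T\|f(t)-f_\dl(t)\|_Y\,dt\quad\text{satisfies}\quad\lim_{\dl\to0}\E[\eta_\dl]=0.
\label{eta}
\end{align}

\subsection{Proof of Theorem \ref{THM:uniq}}
For a triple $g=(g_1,g_2,g_3)$, set
\[
\NN_g(w)=w^3+3g_1w^2+3g_2w+g_3.
\]
The nonlinearity in \eqref{veq} is $\NN_f(v)$, and that in the equation for $v_\dl$ is $H_3(z_\dl+v_\dl;\sigma_\dl)=\NN_{f_\dl}(v_\dl)$. For any triples $g,g'$, we have
\begin{align*}
\NN_g(w)-\NN_{g'}(w')&=\big[w^2+ww'+(w')^2+3g_1(w+w')+3g_2\big](w-w')\\
&\quad+3(g_1-g_1')(w')^2+3(g_2-g_2')w'+(g_3-g_3').
\end{align*}
If $K\ge1$ and $\|w\|_{H^{1/2}},\|w'\|_{H^{1/2}}\le K$, Lemma~\ref{LEM:prod} thus yields
\begin{align}
\|\NN_g(w)-\NN_{g'}(w')\|_{H^{-1/2}}\le CK^2\Big[(1+\|g\|_Y)\|w-w'\|_{H^{1/2}}+\|g-g'\|_Y\Big].
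\label{lip}
\end{align}

Define the random constants
\[
K=1+\sup_{|t|\le T}\|v(t)\|_{H^{1/2}},
\qquad
L=CK^2\exp\bigg(CK^2\int_{-T}^T(1+\|f(t)\|_Y)\,dt\bigg).
\]
They do not depend on $\dl$, and they are almost surely finite by Theorem~\ref{THM:A} and Subsection~\ref{SUBSEC:Wick}. The function
\[
e_\dl(t)=\|(v-v_\dl,\dt v-\dt v_\dl)(t)\|_{\HH^{1/2}}
\]
is continuous and vanishes at $t=0$. The linear flow is an isometry of every $\HH^s$. So, if $e_\dl\le1$ on $[0,t]\subset[0,T]$, Duhamel's formula and \eqref{lip} give
\[
e_\dl(t)\le CK^2\eta_\dl+CK^2\int_0^t(1+\|f(t')\|_Y)\,e_\dl(t')\,dt',
\]
and Gronwall's inequality gives $e_\dl(t)\le L\eta_\dl$. When $L\eta_\dl<1$, it follows that $e_\dl$ cannot reach the value $1$ on $[0,T]$. The same argument applies to negative times, and we conclude that
\begin{align}
\sup_{|t|\le T}e_\dl(t)\le L\eta_\dl\qquad\text{whenever }L\eta_\dl<1.
\label{stab}
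\end{align}
By \eqref{eta}, $L\eta_\dl\to0$ in probability. Hence $(v_\dl,\dt v_\dl)\to(v,\dt v)$ in probability in $C([-T,T];\HH^{1/2})$.

It remains to add the linear parts. For $\omega\in\Sigma$ and $s<0$, dominated convergence gives
\[
\sup_{t\in\R}\|(z_\dl-z,\dt z_\dl-\dt z)(t)\|_{\HH^s}=\|\rho_\dl*(u_0^\omega,u_1^\omega)-(u_0^\omega,u_1^\omega)\|_{\HH^s}\longrightarrow0.
\]
This proves Theorem~\ref{THM:uniq}.\qed

\begin{remark}
The convergence also holds almost surely along the continuous parameter $\dl\to0$. For the Wick powers, this possibility is raised in a footnote in \cite[Section 4.2]{OOT}. Let $\gamma=\frac1{40}$. Since $\ft\rho$ is bounded and Lipschitz,
\[
|a_\dl^{\otimes\ell}(\mathbf n)-a_{\dl'}^{\otimes\ell}(\mathbf n)|\les|\dl-\dl'|^\gamma\prod_{i=1}^\ell\jb{n_i}^\gamma.
\]
The last product lies in $L^2(\nu_\ell)$, because $\jb n^{-2+2\gamma}$ is $\frac{39}{38}$-summable and so its $\ell$-fold convolution is $\frac{13}{12}$-summable. By Lemma~\ref{LEM:mom}, $\E\|f_\dl-f_{\dl'}\|_{L^1_tY}^p\les_{p,T}|\dl-\dl'|^{\gamma p}$. The map $\dl\mapsto f_\dl$ is almost surely continuous on $(0,1]$, and Kolmogorov's criterion with $p>40$ makes it uniformly continuous. With \eqref{eta}, this gives $\eta_\dl\to0$ almost surely, and \eqref{stab} applies.
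\end{remark}

\section{Norm inflation by a traveling wave}\label{SEC:4}

\subsection{Growth of the mean}
We use the Wiener norm $\|w\|_{\FL}=\sum_{n\in\Z^d}|\ft w(n)|$ on $\T^d$. It is submultiplicative and dominates the $L^\infty$-norm. At every time, the wave $F=F_{R,N}$ in \eqref{F} satisfies
\begin{align}
(\dt^2-\Delta)F=0,\qquad\|F\|_{\FL}=2R,\qquad\int_{\T^d}F\,dx=0,\qquad\int_{\T^d}F^3dx=\frac34R^3.
\label{Fprop}
\end{align}
For the last identity, expand $(\cos\theta+\cos2\theta)^3$: the only term with nonzero mean is $3\cos^2\theta\cos2\theta$.

\begin{proposition}\label{PROP:mean}
Let $R\ge1$, $N\in\N$, $|m|\le R^2$, and $0<\tau\le\frac1{100R}$. Let $u$ be a smooth solution of \eqref{NLW} on $\T^d\times[0,\tau]$, and suppose that $w=u-F$ satisfies
\[
\kappa:=\|w(0)\|_{\FL}+\|\dt w(0)\|_{\FL}\le\frac R{100}.
\]
Then $|u|\le3R$ on $\T^d\times[0,\tau]$, and
\begin{align}
\int_{\T^d}u(x,\tau)\,dx\le\kappa-\frac14R^3\tau^2.
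\label{mean}
\end{align}
\end{proposition}

\begin{proof}
We have $(\dt^2-\Delta)w=-mu-u^3$. The multipliers $\cos(t|n|)$ and $\sin(t|n|)/|n|$ are bounded by $1$ and $t$, respectively. Since $\tau\le1$, Duhamel's formula gives
\[
\|w(t)\|_{\FL}\le\kappa+\int_0^t(t-t')\Big(R^2\|u(t')\|_{\FL}+\|u(t')\|_{\FL}^3\Big)dt'.
\]
As long as $\|w\|_{\FL}\le R$, we have $\|u\|_{\FL}\le3R$ and hence
\[
\|w(t)\|_{\FL}\le\kappa+15R^3t^2\le\frac R{80}.
\]
By continuity, both bounds hold on all of $[0,\tau]$.

Let $y(t)=\int u\,dx=\int w\,dx$. Integrating \eqref{NLW} over $\T^d$ and using \eqref{Fprop}, we get
\begin{align*}
y''&=-\int_{\T^d}F^3dx-\int_{\T^d}(m+u^2+uF+F^2)\,w\,dx\\
&\le-\frac34R^3+(1+9+6+4)R^2\cdot\frac R{80}=-\frac12R^3.
\end{align*}
Since $y(0)+\tau y'(0)\le\kappa$, two integrations in time give \eqref{mean}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:div}}
Fix $\omega\in\Sigma$ and $s<0$. With $R=\eps^{-4}$ and $N=\lceil e^{1/\eps}\rceil$, we have
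\[
\|(F,\dt F)|_{t=0}\|_{\HH^s}\les RN^s\le\eps^{-4}e^{s/\eps}\longrightarrow0.
\]
Hence $\vec\varphi_\eps\to(u_0^\omega,u_1^\omega)$ in $\HH^s$.

The function $\wt u_\eps$ is a smooth solution of \eqref{NLW} with $m=1-3\sigma_\eps$, and $\wt u_\eps-F$ has the initial data $\rho_\eps*(u_0^\omega,u_1^\omega)$. Since $\ft\rho$ is a Schwartz function,
\[
|m|\le1+3\sum_n|\ft\rho(\eps n)|^2\les\eps^{-2},
\]
and, by the Cauchy--Schwarz inequality,
\[
\kappa\le\Big(\sum_n\jb n^4|\ft\rho(\eps n)|^2\Big)^{1/2}\big(\|u_0^\omega\|_{H^{-2}}+\|u_1^\omega\|_{H^{-2}}\big)\le C_\omega\eps^{-3}.
\]
Thus Proposition~\ref{PROP:mean} applies for all sufficiently small $\eps$, with $\tau=\tau_\eps=\eps^4/100$. It gives
\[
\|\wt u_\eps(\tau_\eps)\|_{H^s}\ge\bigg|\int_{\T^2}\wt u_\eps(x,\tau_\eps)\,dx\bigg|\ge\frac{\eps^{-4}}{40000}-C_\omega\eps^{-3}\longrightarrow\infty.
\]
The linear part satisfies $\|S(t)\vec\varphi_\eps\|_{H^s}\le\|\vec\varphi_\eps\|_{\HH^s}$, which stays bounded. Therefore $\|\wt v_\eps(\tau_\eps)\|_{H^s}\to\infty$ as well. Since $\tau_\eps\to0$, this proves Theorem~\ref{THM:div}.\qed

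\subsection{Proof of Theorem \ref{THM:NI}}
On $\R^d$, let $\|w\|_{\FL}=(2\pi)^{-d}\|\ft w\|_{L^1}$. We first record the standard local theory in this norm. Take data in $\bigcap_k\HH^k(\M)$, and let $h$ solve $(\dt^2-\Delta)h=0$ with these data. Suppose that $\|h(t)\|_{\FL}\le B$ on $[0,1]$, where $B\ge1$ and $B^2\ge|m|$. For $\tau=\frac1{4B}$, the map
\[
u\longmapsto h-\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}(mu+u^3)(t')\,dt'
\]
is a contraction of the ball of radius $2B$ in $C([0,\tau];\FL)$, because $5\tau^2B^3\le B$ and $\frac{13}2\tau^2B^2<1$. The estimate $\|u^3\|_{H^k}\les_k\|u\|_{\FL}^2\|u\|_{H^k}$ bounds the Picard iterates in every $H^k$, so the fixed point is a smooth solution.

Choose $\vec\phi\in C_c^\infty(\M)^2$ within distance $\eps/2$ of $(u_0,u_1)$ in $\HH^s$. If $\M=\T^d$, set $\chi=1$. If $\M=\R^d$, we may assume that $\vec\phi$ vanishes on some ball $\{|x|<2r\}$, since $C_c^\infty(\R^d\setminus\{0\})$ is dense in $L^2$ and hence in $H^s$ and $H^{s-1}$. In that case, fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on this ball. For large $R$ and $N=\lceil e^R\rceil$, consider the data
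\[
\vec\phi+\chi\cdot(F,\dt F)|_{t=0}.
\]

Let $e_1=(1,0,\dots,0)$. The Fourier transforms of $\chi F(0)$ and $N^{-1}\chi\dt F(0)$ are bounded by $R\sum_{j=\pm1,\pm2}|\ft\chi(\xi-jNe_1)|$. Moreover,
\[
\jb\xi^{-1}\les N^{-1}\jb{\xi-jNe_1}\qquad\text{and}\qquad\frac{|\sin(t|\xi|)|}{|\xi|}\les\jb\xi^{-1}\quad(0\le t\le1).
\]
It follows that the perturbation of $\vec\phi$ has $\HH^s$-norm $O(RN^s)$, which tends to $0$ as $R\to\infty$. It also follows that we can take $B=C_0R$ above, with $C_0\ge25$ independent of $R$. Thus the solution $u$ exists up to time $\tau=\frac1{4C_0R}$, and it remains to show that $\|u(\tau)\|_{H^s}\to\infty$ as $R\to\infty$.

On $\T^d$ this follows from \eqref{mean}, since $\kappa$ depends only on $\vec\phi$ and $\frac14R^3\tau^2=R/(64C_0^2)$.

On $\R^d$, let $U$ be the solution on $\T^d\times[0,\tau]$ with data $(F,\dt F)|_{t=0}$, viewed as a periodic function on $\R^d$. Once $\tau<r$, finite speed of propagation gives $u(\tau)=U(\tau)$ on $\{|x|<r\}$. By uniqueness, $U(\tau)$ depends only on $x_1$ and has period $2\pi/N$. Since $|U|\le3R$, the function $U(\tau)-\int_{\T^d}U(\tau)\,dx$ has a primitive in $x_1$ of size $O(R/N)$. Fix $\psi\in C_c^\infty(\{|x|<r\})$ with $\int_{\R^d}\psi\,dx=1$. Integration by parts and \eqref{mean} with $\kappa=0$ give
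\[
\int_{\R^d}u(\tau)\psi\,dx=\int_{\T^d}U(\tau)\,dx+O(R/N)\le-\frac R{64C_0^2}+O(R/N).
\]
The left-hand side is bounded in absolute value by $\|u(\tau)\|_{H^s}\|\psi\|_{H^{-s}}$, which completes the proof.\qed

\end{document}
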